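# Binary trees in covers of hyperbolic spaces: hyperbolic dimension and regular maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buyalo and Schroeder proved that $\operatorname{hypdim}X\ge\dim\partial X+1$ for geodesic hyperbolic spaces with infinite boundary and bounded growth at some scale. We prove a structure theorem for covers by sets of subexponential growth. It implies their inequality without the bounded growth hypothesis, and extends their non-embedding theorem to regular maps and to factors of subexponential growth. This proves two conjectures of Hume, Mackay and Tessera. A complementary construction disproves a third conjecture of theirs. It also gives $\operatorname{hypdim}(\mathbb H^2\times\mathbb H^2)=3$, answering a question of Buyalo and Schroeder.

## 1. Introduction

### 1.1 Definitions

Distances are written $|x-y|$ and balls are closed. Graphs are connected, and $\mathbb T$ is the 3-regular tree.

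A cover has *$r$-multiplicity* at most $m$ if every $r$-ball meets at most $m$ members. A cover of multiplicity at most $m$ and Lebesgue number greater than $r$ can be *shrunk* to such a cover by replacing each $U$ with $\{x:B(x,r)\subset U\}$. We have $\operatorname{asdim}Z\le n$ if, for every $r$, the space $Z$ has a uniformly bounded cover of $r$-multiplicity at most $n+1$.

Let $\#_\Delta S$ be the supremum of the cardinalities of subsets of $S$ with pairwise distances greater than $\Delta$. A family $\mathcal U$ has *subexponential growth* if there are $\Delta>0$ and a nondecreasing $V$ with $\log V(R)=o(R)$ such that
$$\#_\Delta(U\cap B(x,R))\le V(R)\qquad\text{for all }U\in\mathcal U,\ x,\ R.$$
It has *polynomial growth* if $V$ can be taken polynomial. The same terms apply to a single space. As in [HMT], growth bounds are uniform in the centre.

Following [BS], a space is *$(N,R_0)$-bounded*, for functions $N,R_0$ on $(0,1)$, if each ball of radius $r\ge R_0(\varepsilon)$ contains at most $N(\varepsilon)$ points that are $\varepsilon r$-separated. It is *$N$-bounded* if this holds for some $R_0$. A cover is *uniformly $N$-bounded* if its members are $(N,R_0)$-bounded for one $R_0$ and every finite union of members is $N$-bounded. We have $\operatorname{hypdim}X\le n$ if, for every $r$, there is a cover of multiplicity at most $n+1$ and Lebesgue number at least $r$ that is uniformly $N$-bounded for some $N$.

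For a member $U$ of a cover, put $\mathrm{St}^0_s(U)=U$. Let $\mathrm{St}^{k+1}_s(U)$ be the union of the members meeting the $s$-neighbourhood of $\mathrm{St}^k_s(U)$. Following [HMT], a bounded degree graph has $\overline{\operatorname{asdim}}_{\mathrm{poly}(q)}\le n$ if, for every $r$, its vertex set is covered by $n+1$ families, each $r$-disjoint, so that for all $k,s$ the family $\{\mathrm{St}^k_s(U)\}_U$ has growth $O(R^q)$.

A map $f$ is *regular* if, for some $\kappa$, we have $|f(x)-f(x')|\le\kappa(1+|x-x'|)$ and the preimage of each unit ball is a union of at most $\kappa$ sets of diameter at most $\kappa$. This includes the regular maps of [BST, HMT] and all coarse embeddings of geodesic spaces.

### 1.2 Previous results

Buyalo and Schroeder [BS] proved $\operatorname{hypdim}X\ge\dim\partial X+1$ when $X$ is geodesic, hyperbolic, of bounded growth at some scale, and $\partial X$ is infinite. They deduced that $\mathbb H^n$ does not embed quasi-isometrically in a product of $n-1$ trees and $\mathbb R^m$. They left open whether $\operatorname{hypdim}(\mathbb H^2\times\mathbb H^2)$ is 3 or 4.

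The strongest extensions I know are due to Hume, Mackay and Tessera [HMT]. Let $Y$ be a bounded degree graph of subexponential growth. They prove:

- A regular map $\mathbb H^n\to\mathbb T^k\times Y$ forces $k\ge n-1$.
- There is no quasi-isometric embedding $\mathbb H^2\to\mathbb T\times Y$, and no regular map if $Y$ has polynomial growth.
- $\overline{\operatorname{asdim}}_{\mathrm{poly}(q)}\mathbb H^2=2$ for all $q$.
- For every $r$, the space $\mathbb H^n$ has a cover of $r$-multiplicity at most $n$ and growth $O(R^n)$.

In [HMT, §1.4] they make the following conjectures.

1. There is no regular map $\mathbb H^2\to\mathbb T\times Y$ with $Y$ of subexponential growth.
2. $\overline{\operatorname{asdim}}_{\mathrm{poly}(q)}X=\operatorname{asdim}X$ for all $q$ and all rank one symmetric spaces $X$ of noncompact type.
3. The growth $O(R^n)$ of their covers of $\mathbb H^n$ cannot be improved to $o(R^n)$.

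In related work, Cappadocia [C] introduced a weak hyperbolic dimension and reports the value $n-1$ for $\mathbb H^n$. Lebedeva [L] found hyperbolic groups for which the product inequality for hypdim is strict. In her examples it is already strict for asdim.

### 1.3 New results

View the finite words in $0,1$ as the vertices of the rooted binary tree, with tree distance $\operatorname{dist}$.

**Theorem A.** *Let $X$ be a geodesic Gromov hyperbolic space, let $W\subset\partial X$ be compact, and let $n$ be an integer with $1\le n\le\dim W$. There is $r_0$ with the following property.*

*Let $\mathcal U$ be a cover of $X$ of subexponential growth and $r_0$-multiplicity at most $n+1$. Then there is $K_0$ such that, for arbitrarily large $D$, there are members $U_w\in\mathcal U$ and points $x_w\in U_w$, indexed by binary words, with*
$$U_{w0}=U_w,\qquad \big|\,|x_v-x_w|-D\operatorname{dist}(v,w)\,\big|\le K_0\qquad\text{for all }v,w.$$

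Thus $X$ contains a binary tree in which every left-going ray stays in one member of the cover.

**Theorem B.**

1. *If $X$ is any geodesic hyperbolic space and $W\subset\partial X$ is compact and infinite, then $\operatorname{hypdim}X\ge\dim W+1$.*
2. *If $X$ is a hyperbolic graph of bounded degree and $\dim\partial X\ge1$, then $\overline{\operatorname{asdim}}_{\mathrm{poly}(q)}X\ge\dim\partial X+1$ for every $q$.*

Bounded growth at some scale makes $\partial X$ compact [BoS], so part 1 contains the main theorem of [BS]. Part 2 proves Conjecture 2, because $\overline{\operatorname{asdim}}_{\mathrm{poly}(q)}X\le\operatorname{asdim}X=\dim\partial X+1$ for those spaces [BL].

**Theorem C.** *Let $X$ be a geodesic hyperbolic space, let $W\subset\partial X$ be compact with $\dim W\ge1$, and let $f:X\to Z\times Y$. Then*
$$\operatorname{asdim}Z\ge\dim W+1$$
*in each of the following cases.*

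- *(a) $f$ is regular, $Z$ and $Y$ are bounded degree graphs, and $Y$ has subexponential growth.*
- *(b) $f$ is a quasi-isometric embedding, $Z$ is any metric space, and $Y$ has subexponential growth.*
- *(c) $f$ is a coarse embedding, $Z$ is any metric space, and $Y$ has polynomial growth.*

In particular, for every $n\ge2$ and $Y$ as in (a), **there is no regular map, and hence no coarse embedding, $\mathbb H^n\to\mathbb T^{n-1}\times Y$**. The case $n=2$ is Conjecture 1. For $n\ge3$ the results in §1.2 do not give this even when $Y=\mathbb Z^m$.

The bound is sharp for every hyperbolic group $\Gamma$ with $\dim\partial\Gamma\ge1$, since $\Gamma$ embeds quasi-isometrically in a product of $\dim\partial\Gamma+1$ binary trees [BDS]. So a regular map $\Gamma\to\mathbb T^k\times Y$ exists if and only if $k\ge\dim\partial\Gamma+1$.

**Theorem D.**

1. *Let $n\ge3$. For every $r$ there are $L$ and a cover of $\mathbb H^n$ of $r$-multiplicity at most $n$, each member of which lies in the $L$-neighbourhood of a union of $L$ geodesic rays.*
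2. *Let $n_1,\dots,n_k\ge2$. If $k=2$, or if all $n_i\ge3$, then*
$$\operatorname{hypdim}(\mathbb H^{n_1}\times\dots\times\mathbb H^{n_k})=n_1+\dots+n_k-k+1.$$

The covers in part 1 have linear growth, so Conjecture 3 is false for every $n\ge3$. They also show that Theorem A cannot force a single member to contain more than boundedly many diverging rays. Part 2 gives $\operatorname{hypdim}(\mathbb H^2\times\mathbb H^2)=3$.

## 2. Proof of Theorem A

We follow a nonzero cohomology class of the boundary through the cover. It forces some member to continue to infinity (Lemma 2.2). It can also be pushed away from any given boundary point at bounded cost, which creates a branch (Lemma 2.3).

### 2.1 Coordinates and clusters

The statement is unaffected by rescaling $X$. Fix $o\in X$. After rescaling, $\partial X$ has a visual metric $\rho\le1$ comparable to $e^{-(\xi|\eta)}$, where Gromov products are based at $o$ [BS2, Ch. 2].

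For $\xi\in W$ and real $t\ge0$, choose $y\in X$ with $(y|\xi)\ge t$. Let $p(\xi,t)$ be the point at distance $t$ from $o$ on a geodesic $[o,y]$. Then $(p(\xi,t)|\xi)=t+O(1)$. The hyperbolicity inequality gives
$$(p(\xi,t)|p(\eta,s))=\min\{t,s,(\xi|\eta)\}+O(1).$$
Hence there is a constant $K$ with
$$\Big|\,|p(\xi,t)-p(\eta,s)|-\big(t+s-2\min\{t,s,-\log\rho(\xi,\eta)\}\big)\Big|\le K.\tag{1}$$

Put $r_0=K+1$. Let $\mathcal U$ be as in the theorem, with growth data $\Delta,V$. We may assume $\Delta\ge r_0$.

Make $W\times\mathbb N$ into a graph by joining $(\xi,t)$ and $(\eta,s)$ when
$$|t-s|\le1\quad\text{and}\quad\rho(\xi,\eta)\le e^{-\min\{t,s\}}.$$
Label each vertex $(\xi,t)$ by a member of $\mathcal U$ containing $p(\xi,t)$. We call $t$ the *level* of the vertex.

For $T\in\mathbb N$, a *$T$-cluster* is a component of the subgraph spanned by the vertices of level at least $T$ with one given label. The *shadow* $\operatorname{sh}E$ of a cluster $E$ is its projection to $W$.

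By (1), the images under $p$ of adjacent vertices are within $r_0$ of each other. The multiplicity bound therefore gives:

$(\ast)$ *A set of pairwise adjacent vertices of level at least $T$ meets at most $n+1$ $T$-clusters.*

The next lemma is a variant of the shadow estimate in [BS, §2.2].

**Lemma 2.1.** *There is $C\ge1$ such that $\operatorname{diam}\operatorname{sh}E\le Ce^{-T}$ for every $T$ and every $T$-cluster $E$.*

*Proof.* Take two vertices of $E$ whose projections are at distance $e^{-s}$. We may assume $0\le s\le T$. Join them by a sequence $(\xi_i,t_i)$ in $E$, of minimal length, such that consecutive points $p_i=p(\xi_i,t_i)$ are within $\Delta$ of each other. By minimality, $|p_i-p_j|>\Delta$ when $|i-j|\ge2$. By (1),
$$\rho(\xi_i,\xi_{i+1})\le e^{\Delta+K-t_i}.$$

Let $m$ be the first index with $\rho(\xi_0,\xi_m)\ge e^{-s}$. For $i<m$, (1) gives $|p_i-p(\xi_0,s)|\le t_i-s+K$. All the $p_i$ lie in one member of $\mathcal U$. Counting even and odd indices separately, at most $2V(t-s+K)$ indices $i<m$ have $t_i=t$. Thus
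$$1\le e^s\sum_{i<m}\rho(\xi_i,\xi_{i+1})\le2e^{\Delta+K}\sum_{t\ge T}V(t-s+K)e^{-(t-s)}\le C_1e^{-(T-s)/2},$$
where $C_1$ depends only on $\Delta,K,V$. So $e^{-s}\le C_1^2e^{-T}$. ∎

### 2.2 Essential clusters

For integers $t\ge T$, let $c_{T,t}(\xi)$ be the $T$-cluster containing $(\xi,t)$. By $(\ast)$, the map $c_{T,t}$ takes at most $n+1$ values on any set of diameter at most $e^{-t}$. Since $W$ is compact, it takes finitely many values in all.

The open $e^{-T}/2$-neighbourhoods of the fibres of $c_{T,T}$ cover $W$ with multiplicity at most $n+1$ and mesh at most $(C+1)e^{-T}$. Hence $\dim W\le n$, and so $\dim W=n$.

We use two classical facts, with integer coefficients.

- **Alexandroff's theorem** (see [Dr, §1]). A compact metric space $W$ of finite dimension $n$ has a closed subset $A$ with $\check H^n(W,A)\ne0$. Fix such an $A$.
- **The Vietoris description of Čech cohomology** (see [Sp, Ch. 6]). Let $W_t$ be the simplicial complex whose simplices are the finite subsets of $W$ of diameter at most $e^{-t}$. Let $A_t$ be the subcomplex spanned by $A$. Then $\check H^n(W,A)=\varinjlim_tH^n(W_t,A_t)$.

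Let $\Sigma_T$ be the $n$-skeleton of the full simplex on the set of $T$-clusters. Let $\Sigma_T^A$ be the subcomplex spanned by the clusters whose shadows meet $A$. By $(\ast)$,
$$c_{T,t}:(W_t,A_t)\to(\Sigma_T,\Sigma_T^A)$$
is simplicial. If $F$ is a simplex of $W_{t+1}$, the vertices in $F\times\{t,t+1\}$ are pairwise adjacent. So $c_{T,t}$ and $c_{T,t+1}$ are contiguous as maps of pairs on $(W_{t+1},A_{t+1})$.

Let $\sigma$ be an oriented $n$-simplex of $\Sigma_T$ not in $\Sigma_T^A$. There are no $(n+1)$-simplices, so its indicator cochain $\sigma^*$ is a relative cocycle. By contiguity, the class
$$[\sigma]:=[c_{T,t}^*\sigma^*]\in\check H^n(W,A)$$
does not depend on $t\ge T$.

Call a $T$-cluster *essential* if it is a vertex of such a $\sigma$ with $[\sigma]\ne0$. An essential $T$-cluster contains a vertex of level $T$, because $c_{T,T}^*\sigma^*\ne0$.

**Lemma 2.2.** *If $T'>T$, every essential $T$-cluster contains an essential $T'$-cluster.*

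*Proof.* Let $E$ be a vertex of $\sigma$, with $[\sigma]\ne0$. Inclusion of clusters defines a simplicial map $i:(\Sigma_{T'},\Sigma^A_{T'})\to(\Sigma_T,\Sigma^A_T)$ with $c_{T,T'}=i\circ c_{T',T'}$. Therefore
$$[\sigma]=\sum_{i(\sigma')=\sigma}[\sigma'].$$
Only finitely many terms contribute, since $c_{T',T'}$ has finite image. Some $[\sigma']$ is nonzero, and one vertex of this $\sigma'$ is contained in $E$. ∎

**Lemma 2.3.** *Let $D$ be an integer with $Ce^{-D}\le1/12$. Let $\omega$ be an $n$-cocycle of $(W_T,A_T)$ with nonzero class in $\check H^n(W,A)$, and let $\xi\in W$. Then there are an essential $(T+D)$-cluster $E'$ and an $n$-simplex $F$ of $W_T$ with $\omega(F)\ne0$ such that*
$$\rho(\eta,\xi)>\tfrac1{12}e^{-T},\qquad\rho(\eta,\zeta)\le2e^{-T}\qquad\text{for all }\eta\in\operatorname{sh}E',\ \zeta\in F.$$

*Proof.* Put $T'=T+D$, $c=c_{T',T'}$ and $\varepsilon=e^{-T}/12$. Shadows of $T'$-clusters and simplices of $W_{T'}$ have diameter at most $\varepsilon$.

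Choose $\xi_*\in B(\xi,2\varepsilon)$, taking it in $A$ if this ball meets $A$. Define a point $g(E)\in W$ for each $T'$-cluster $E$ as follows.

- If $\operatorname{sh}E$ meets $B(\xi,\varepsilon)$, put $g(E)=\xi_*$. In this case $\operatorname{sh}E\subset B(\xi,2\varepsilon)$.
- Otherwise choose $g(E)\in\operatorname{sh}E$, in $A$ if possible.

In both cases $g(E)$ is within $4\varepsilon$ of every point of $\operatorname{sh}E$, and $g(E)\in A$ whenever $\operatorname{sh}E$ meets $A$.

For a simplex $F'$ of $W_{T'}$, the set $F'\cup gc(F')$ has diameter at most $9\varepsilon<e^{-T}$. It lies in $A$ if $F'$ does. So $gc:(W_{T'},A_{T'})\to(W_T,A_T)$ is simplicial and contiguous to the inclusion. Hence the cocycle
$$(gc)^*\omega=\sum_{\sigma}\omega(g\sigma)\,c^*\sigma^*$$
has nonzero class in $\check H^n(W,A)$. Here $\sigma$ runs over the finitely many $n$-simplices of $c(W_{T'})$, each with one orientation.

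Simplices of $\Sigma^A_{T'}$ have coefficient zero. So some $\sigma\notin\Sigma^A_{T'}$ satisfies both $\omega(g\sigma)\ne0$ and $[\sigma]\ne0$. Put $F=g\sigma$.

Since $\omega(g\sigma)\ne0$, the map $g$ is injective on the vertices of $\sigma$. Since $n\ge1$, some vertex $E'$ has $g(E')\ne\xi_*$. This cluster is essential, and its shadow misses $B(\xi,\varepsilon)$. Every point of its shadow is within $4\varepsilon$ of $g(E')\in F$, and $\operatorname{diam}F\le e^{-T}$. ∎

### 2.3 Building the tree

Put $C'=2(C+2)$, and let $D$ be any integer with $C'e^{-D}\le1/48$. Lemma 2.3, applied to a representative of any nonzero class, gives an essential $T_0$-cluster $E_\emptyset$ for some $T_0$. Put $T_j=T_0+jD$.

For words $w$ of length $j$ we construct essential $T_j$-clusters $E_w$. In each we choose a vertex $(\xi_w,T_j)$.

Suppose $E_w$ is a vertex of $\sigma$ with $[\sigma]\ne0$. Choose $E_{w0}\subset E_w$ by Lemma 2.2, and choose $\xi_{w0}$. Then obtain $E_{w1}$ from Lemma 2.3, with $\omega=c_{T_j,T_j}^*\sigma^*$ and $\xi=\xi_{w0}$. Any simplex on which $\omega$ is nonzero meets $\operatorname{sh}E_w$. Consequently
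$$\rho(\xi_w,\xi_{wi})\le(C+2)e^{-T_j}\quad(i=0,1),\qquad\rho(\xi_{w0},\xi_{w1})\ge\tfrac1{12}e^{-T_j}.$$

Summing a geometric series gives $\rho(\xi_w,\xi_v)\le C'e^{-T_j}$ whenever $v$ begins with $w$. If $v$ begins with $w0$ and $v'$ begins with $w1$, it follows that
$$\rho(\xi_v,\xi_{v'})\ge\big(\tfrac1{12}-2C'e^{-D}\big)e^{-T_j}\ge\tfrac1{24}e^{-T_j}.$$
So for any words $v,v'$ whose longest common prefix has length $j$,
$$T_j-\log(2C')\le\min\{T_{|v|},T_{|v'|},-\log\rho(\xi_v,\xi_{v'})\}\le T_j+\log24.$$

Put $x_w=p(\xi_w,T_{|w|})$, and let $U_w$ be the label of $E_w$. Then $U_{w0}=U_w$. Since $T_{|v|}+T_{|v'|}-2T_j=D\operatorname{dist}(v,v')$, estimate (1) gives the theorem with $K_0=K+2\log(24C')$. ∎

## 3. Proofs of Theorems B and C

In each application of Theorem A we take $D>K_0+1$.

### Theorem B(1)

Suppose $\dim W\ge1$ and the inequality fails. Then $\operatorname{hypdim}X\le n$ for an integer $n$ with $1\le n\le\dim W$. After shrinking, we have a uniformly $N$-bounded cover of $r_0$-multiplicity at most $n+1$.

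In each member, a ball of radius $r\ge R_0(1/2)$ is covered by $N(1/2)$ balls of radius $r/2$. Iterating shows that the cover has polynomial growth, so Theorem A applies.

Fix $j$. The union of the sets $U_w$ with $|w|=j$ is $N$-bounded. For every $i$ it contains the $2^j$ points $x_{w0^i}$. Their mutual distances lie between $2Di-K_0$ and $r_i=2D(i+j)+K_0$. For large $i$ these points are $r_i/2$-separated and lie in a ball of radius $r_i$. Hence $2^j\le N(1/2)$ for every $j$, a contradiction.

Now suppose $\dim W=0$ and $\operatorname{hypdim}X=0$. A disjoint cover of the connected space $X$ with positive Lebesgue number has only one nonempty member. So $X$ is $N$-bounded. For distinct $\xi_1,\dots,\xi_M\in W$, the points $p(\xi_i,t)$ have mutual distances $2t+O(1)$ as $t\to\infty$, by (1). Hence $M\le N(1/2)$, contradicting that $W$ is infinite. ∎

### Theorem B(2)

Suppose $\overline{\operatorname{asdim}}_{\mathrm{poly}(q)}X\le n$ with $1\le n\le\dim\partial X$. Take a cover of the vertex set as in the definition, with $r>2r_0+2$. Apply Theorem A to the $\frac12$-neighbourhoods of its members in the metric graph. Move each $x_w$ by at most $\frac12$ into the corresponding original member, which we again call $U_w$. The points remain distinct.

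Put $s=D+K_0+1$. If $w$ contains $k$ ones, then $U_w\subset\mathrm{St}^k_s(U_\emptyset)$, by induction on the length of $w$. Hence, for every integer $R\ge k$, the set $\mathrm{St}^k_s(U_\emptyset)$ contains at least $\binom Rk$ vertices within distance $sR$ of $x_\emptyset$. For $k>q$ this contradicts growth $O(R^q)$. ∎

### Theorem C

Write $f=(g,h)$. Both components are coarsely Lipschitz. Let $V$ be a growth bound for $Y$. In all three cases there are nondecreasing functions $\mu,\lambda$ such that:

$(\ast\ast)$ *Each set $f^{-1}(B(z,r)\times B(y,R))$ is a union of at most $\mu(r)V(R)$ sets of diameter at most $\lambda(r)$.*

In case (a), bounded degree and regularity give this with $\mu$ exponential and $\lambda$ constant. In cases (b) and (c), cover $B(y,R)$ by $V(R)$ balls of a fixed radius. This gives $\mu=1$, with $\lambda$ affine in case (b).

Suppose $\operatorname{asdim}Z\le n$ with $1\le n\le\dim W$. Choose a uniformly bounded cover of $Z$ of $r$-multiplicity at most $n+1$. Take $r$ so large that its pullback $\mathcal U$ under $g$ has $r_0$-multiplicity at most $n+1$. By $(\ast\ast)$ and the Lipschitz bound for $h$, the cover $\mathcal U$ has subexponential growth. Apply Theorem A.

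Let $w$ have length $R$ and exactly $k\ge1$ ones. The path from the root to $w$ consists of $k$ edges labelled 1 and $k+1$ runs of zeros, possibly empty. Each run stays in one member of $\mathcal U$, so its image under $g$ has uniformly bounded diameter. Hence there is a constant $b$, independent of $w$, with
$$|g(x_w)-g(x_\emptyset)|\le bk,\qquad|h(x_w)-h(x_\emptyset)|\le bR.$$

A set of diameter at most $\ell$ contains at most $3^{\ell+K_0+1}$ of the points $x_w$. So $(\ast\ast)$ gives
$$\binom Rk\le3^{\lambda(bk)+K_0+1}\,\mu(bk)\,V(bR)\qquad(1\le k\le R).\tag{2}$$

In case (c), fix $k$ larger than the degree of $V$ and let $R\to\infty$. This contradicts (2).

In cases (a) and (b), the right side of (2) is at most $e^{ak}V(bR)$ for a constant $a$. Fix an integer $q>e^a$ and put $R=qk$. Then
$$q^k\le\binom{qk}k\le e^{ak}V(bqk)\qquad\text{for all }k\ge1.$$
This contradicts the subexponential growth of $V$. ∎

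## 4. Proof of Theorem D

We remove the top-dimensional cells of a complex by sending the obstruction carried by each cell to infinity along a path. This combines classical obstruction theory with the tails to infinity used by Block and Weinberger [BW].

For a set $J$, let $S(J)\subset\ell^1(J)$ be the simplex of finitely supported probability vectors.

### 4.1 Removing the top dimension

Let $n\ge3$, and let $\mathcal L$ be a finite list of convex $n$-polytopes. Let $Q$ be a regular cell complex obtained by gluing copies of these polytopes by affine isomorphisms of faces. Assume each $(n-1)$-cell is a face of exactly two $n$-cells. The *dual graph* has the $n$-cells as vertices and the $(n-1)$-cells as edges. Let $J$ be the set of all cells. A cell counts as a face of itself.

**Lemma 4.1.** *Suppose each $n$-cell $\sigma$ is the starting point of an infinite path $\gamma_\sigma$ in the dual graph. Suppose these paths together visit each vertex at most $b$ times. Then there is a continuous map $\psi:Q\to S(J)$ such that:*

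1. *at each point, at most $n$ coordinates of $\psi$ are nonzero;*
2. *on each $n$-cell, $\psi$ is Lipschitz with a constant depending only on $\mathcal L$ and $b$;*
3. *if the coordinate $\psi_v$ is nonzero somewhere on an $n$-cell $\sigma'$, then $v$ is a face of some $\sigma$ whose path visits $\sigma'$.*

*Proof.* Identify $Q$ with its barycentric subdivision, a subcomplex of $S(J)$. This identification is uniformly Lipschitz on cells.

For nonempty $I\subset J$, let $P(I)$ be the $(n-1)$-skeleton of $S(I)$. It is $(n-2)$-connected. Since $n\ge3$, the Hurewicz map $\pi_{n-1}P(I)\to H_{n-1}P(I)$ is an isomorphism.

Orient all cells. Suppose $\gamma_\sigma$ visits $\sigma=\sigma_0,\sigma_1,\dots$, crossing the $(n-1)$-cells $\tau_1,\tau_2,\dots$. The cellular coboundary satisfies $\delta\tau_i^*=\pm\sigma_{i-1}^*\pm\sigma_i^*$. Choose signs successively so that the locally finite sum $\alpha_\sigma=\sum_i\pm\tau_i^*$ satisfies
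$$\delta\alpha_\sigma=\sigma^*.$$
For an $(n-1)$-cell $\tau$, define the finite $(n-1)$-cycle
$$z_\tau=\sum_\sigma\alpha_\sigma(\tau)\,\partial\sigma.$$

Let $J_\tau$ consist of the faces of $\tau$ and the faces of those $\sigma$ with $\alpha_\sigma(\tau)\ne0$. For an $n$-cell $\sigma'$, let $J_{\sigma'}$ consist of the faces of all $\sigma$ whose paths visit $\sigma'$. Then $J_\tau\subset J_{\sigma'}$ whenever $\tau$ is a facet of $\sigma'$. The sizes of these sets and the coefficients of $z_\tau$ are bounded in terms of $\mathcal L$ and $b$.

On the $(n-2)$-cells and their faces, let $\psi$ be the inclusion. On an $(n-1)$-cell $\tau$, choose a piecewise linear map into $P(J_\tau)$ that agrees with the inclusion on $\partial\tau$ and whose difference from the inclusion has homology class $-z_\tau$. This is possible because the Hurewicz map is onto.

For an $n$-cell $\sigma'$, the map $\psi|_{\partial\sigma'}$ then represents, in $H_{n-1}P(J_{\sigma'})$, the class of
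$$\partial\sigma'-\sum_\tau[\sigma':\tau]\,z_\tau=\partial\sigma'-\sum_\sigma(\delta\alpha_\sigma)(\sigma')\,\partial\sigma=0.$$
The Hurewicz map is injective, so $\psi$ extends to a piecewise linear map $\sigma'\to P(J_{\sigma'})$. This gives properties 1 and 3.

For property 2, order $J$ linearly. The choice over $\tau$ solves a problem specified by the ordered set $J_\tau$, the oriented subcomplex $\tau\subset S(J_\tau)$, and the chain $z_\tau$. Up to order isomorphism, these problems belong to a finite list depending only on $\mathcal L$ and $b$. Fix one solution for each and always use it. The extension problems over the $n$-cells then also belong to such a finite list, and we again fix one solution for each. Only finitely many piecewise linear maps occur, which proves property 2. ∎

### 4.2 A complex modelled on $\mathbb H^p$

Let $p\ge2$ and $m\ge2$ be integers. Define a 1-Lipschitz function $h:\mathbb R\to\mathbb R$ by
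$$h(mk+u)=k+\min\{u,1\}\qquad(k\in\mathbb Z,\ 0\le u\le m).$$
It satisfies $|h(mu)-u|\le1$. We apply $h$ to vectors coordinatewise.

For $j\in\mathbb Z$, take a layer $\Lambda_j=\mathbb R^{p-1}\times[j-1,j]$, tiled by unit cubes. Form $Q_p$ by attaching each point $(u,j-1)\in\Lambda_j$ to $(h(u),j-1)\in\Lambda_{j-1}$. On $\Lambda_j$ write $\theta=t-j+1$, where $t$ is the last coordinate.

**Cells.** For $k\in\mathbb Z^{p-1}$, let $(j,k)$ denote the image of the cube $(k+[0,1]^{p-1})\times[j-1,j]$. The attaching map collapses the face $\theta=0$ in exactly those coordinates $i$ for which $m\nmid k_i$. Put $y_i=u_i-k_i$ if $m\mid k_i$, and $y_i=\theta(u_i-k_i)$ otherwise. These coordinates identify the cell with the polytope
$$0\le\theta\le1,\qquad0\le y_i\le1\ \ (m\mid k_i),\qquad0\le y_i\le\theta\ \ (m\nmid k_i).$$
These polytopes form a finite list independent of $m$, and the gluings are affine. The map from each cube to its polytope is Lipschitz with a constant depending only on $p$.

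Every $(p-1)$-cell lies in exactly two $p$-cells. The dual graph $G_p$ has edges
$$(j,k)\sim(j,k\pm e_i),\qquad(j,k)\sim(j+1,mk).$$

**A map from $\mathbb H^p$.** Write $\mathbb H^p=\mathbb R^{p-1}\times\mathbb R$ with the metric
$$(\log m)^2\big(m^{2t+4}|dx|^2+dt^2\big),$$
which has curvature $-1$. On the slab $j-1\le t\le j$, define a map to $\Lambda_j$ by
$$(x,t)\longmapsto\big((1-\theta)m^jx+\theta\,h(m^{j+1}x),\ t\big).\tag{3}$$
These maps respect the gluing, so they define a continuous map $\varphi:\mathbb H^p\to Q_p$.

The first component of (3) is $m^{j+1}$-Lipschitz in $x$ and $\sqrt{p-1}$-Lipschitz in $t$. Since $m^{j+1}\le m^{t+2}$ on the slab, (3) multiplies lengths by at most $C_p/\log m$, where $C_p$ depends only on $p$.

Each coordinate of the first component is within 1 of the corresponding coordinate of $m^jx$. So the preimage of the cell $(j,k)$ lies within a distance depending only on $m,p$ of the point
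$$\iota(j,k)=(m^{-j}k,\,j).$$

The map $\iota:G_p\to\mathbb H^p$ is a quasi-isometry, with constants depending on $m,p$. Indeed, it is Lipschitz and has cobounded image. If $j\le j'$, a bound on $|\iota(j,k)-\iota(j',k')|$ bounds $j'-j$ and $|m^{j'-j}k-k'|$, and hence bounds the graph distance. So $\iota$ is a coarse equivalence between geodesic spaces, and therefore a quasi-isometry.

**Paths to infinity.** Put $k'=mk+e_1$, and let $\gamma_{(j,k)}$ be the path
$$(j,k),\ (j+1,mk),\ (j+1,k'),\ (j+2,mk'),\ (j+3,m^2k'),\ \dots\tag{4}$$
Since $k'\notin m\mathbb Z^{p-1}$, the vertex $(j+1+i,m^ik')$ determines $i$, $j$ and $k$. Thus each vertex is visited at most three times in total: once as a first vertex, once as a second, and once later. The image of each path under $\iota$ is uniformly close to a vertical geodesic ray.

### 4.3 Proof of Theorem D(1)

Apply Lemma 4.1 to $Q_n$ and the paths (4), with $b=3$. Put $F=\psi\circ\varphi$.

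The composite $\Lambda_j\to Q_n\to S(J)$ is Lipschitz on each cube, and hence on the convex set $\Lambda_j$, with a constant independent of $j$ and $m$. Cutting geodesic segments into pieces lying in slabs, we obtain
$$\operatorname{Lip}F\le C/\log m,$$
with $C$ independent of $m$.

The sets $U_v=\{F_v>0\}$ cover $\mathbb H^n$ with multiplicity at most $n$. At every point some coordinate of $F$ is at least $1/n$. So the Lebesgue number is at least $(\log m)/(Cn)$.

For fixed $m$, each cell $v$ is a face of boundedly many $n$-cells. By property 3 of the lemma, $U_v$ lies in a bounded neighbourhood of the images under $\iota$ of their paths. Hence it lies in the $L$-neighbourhood of $L$ geodesic rays, where $L=L(m,n)$. Take $m$ large and shrink the cover. ∎

### 4.4 Proof of Theorem D(2)

Put $M=\prod_i\mathbb H^{n_i}$ and $d=1+\sum_i(n_i-1)$. Brady and Farb [BF] construct a quasi-isometric embedding $\mathbb H^d\to M$. Hyperbolic dimension is monotone under such embeddings [BS, Theorem 4.1]. So Theorem B(1) gives $\operatorname{hypdim}M\ge d$.

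For the upper bounds we use the following observation.

$(\dagger)$ *Suppose a set lies in the $L'$-neighbourhood of a union of $L$ geodesic segments or rays. If $r\ge8L'/\varepsilon$, its intersection with any $r$-ball is covered by $L\lceil6/\varepsilon\rceil$ sets of diameter less than $\varepsilon r$.*

Indeed, the relevant part of each geodesic has length at most $3r$, and we cut it into pieces of length at most $\varepsilon r/2$. Such a set is therefore $(N,R_0)$-bounded, with $N$ depending only on $L$ and $R_0$ only on $L'$.

**Two factors.** Let $Q=Q_{n_1}\times Q_{n_2}$, of dimension $n=n_1+n_2=d+1$. Its dual graph is the Cartesian product of $G_{n_1}$ and $G_{n_2}$. We choose paths in it that are all eventually parallel.

Enumerate its vertices as $(a_i,b_i)$, $i\in\mathbb N$. Inductively choose pairwise distinct vertices $a_i'\in\gamma_{a_i}$. Choose pairwise distinct vertices $b_i'\in G_{n_2}$, and fix $a_*\in G_{n_1}$. The path from $(a_i,b_i)$ has four parts.

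1. Follow $\gamma_{a_i}\times\{b_i\}$ to $(a_i',b_i)$.
2. Follow a geodesic in $\{a_i'\}\times G_{n_2}$ to $(a_i',b_i')$.
3. Follow a geodesic in $G_{n_1}\times\{b_i'\}$ to $(a_*,b_i')$.
4. Follow $\gamma_{a_*}\times\{b_i'\}$ forever.

The first parts together visit each vertex at most three times. Parts of each other type visit it at most once, because the $a_i'$ are distinct and the $b_i'$ are distinct. So Lemma 4.1 applies with $b=6$. As in §4.3, the map $\psi\circ(\varphi\times\varphi)$ gives a cover of $M$ of multiplicity at most $d+1$. Its Lebesgue number tends to infinity with $m$.

Fix $m$. By stability of quasi-geodesics in each hyperbolic factor, each part of each path is uniformly close to a geodesic segment or ray of $M$. So, for some $L$, every member lies in the $L$-neighbourhood of $L$ segments or rays. By $(\dagger)$, the members are $(N,R_0)$-bounded with $N(\varepsilon)=L\lceil6/\varepsilon\rceil$ and a common $R_0$.

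A finite union of members involves only finitely many paths. Their first three parts are finite, and their fourth parts are at finite Hausdorff distance from one fixed ray. So the union lies in some finite neighbourhood of a single ray. By $(\dagger)$ it is $N$-bounded for the same $N$. The cover is therefore uniformly $N$-bounded, and $\operatorname{hypdim}M\le d$.

**All $n_i\ge3$.** Fix $\lambda>0$. By §4.3, the $i$-th factor gives a $\lambda$-Lipschitz map $F^i:M\to S(J_i)$ with at most $n_i$ nonzero coordinates at each point. Fix $o\in M$ and put
$$F^0_j(x)=\max\big\{0,\ 1-\big|\tfrac\lambda2|x-o|-j\big|\big\}\qquad(j\in J_0=\{0,1,2,\dots\}).$$
The map $F^0:M\to S(J_0)$ is $\lambda$-Lipschitz and has at most two nonzero coordinates at each point.

Order each $J_i$. The vector $F^i(x)$ divides $[0,1]$ into consecutive intervals $I^i_v(x)$ of lengths $F^i_v(x)$. Put
$$F_{v_0,\dots,v_k}(x)=\operatorname{length}\bigcap_{i=0}^kI^i_{v_i}(x).$$
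These functions are $2\lambda$-Lipschitz and sum to 1. There are at most $1+\sum_{i\ge1}(n_i-1)=d$ interior division points, so at most $d+1$ of the functions are nonzero at any point. Their positivity sets cover $M$ with multiplicity at most $d+1$ and Lebesgue number at least $1/(2\lambda(d+1))$.

Each member lies in a product of $k$ sets as in Theorem D(1). Applying $(\dagger)$ in each factor shows that the members are $(N,R_0)$-bounded with common $N,R_0$. Each member is also bounded, because of $F^0$. So finite unions are bounded, and hence $N$-bounded. Since $\lambda$ is arbitrary, $\operatorname{hypdim}M\le d$. ∎
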